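\documentclass[a4paper,11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\newtheorem{Th}{Theorem}
\renewcommand{\theTh}{\Alph{Th}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\op}{\oplus}
\newcommand{\ot}{\otimes}
\newcommand{\s}{\sigma}
\newcommand{\Si}{\Sigma}
\newcommand{\Ga}{\Gamma}
\newcommand{\lra}{\longrightarrow}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\coker}{coker}

\begin{document}

\title[A short proof of homological stability]{A short proof of homological stability for automorphism groups}
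\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Randal-Williams and Wahl proved that automorphism groups in a pre-braided homogeneous category satisfy homological stability, with polynomial and abelian twisted coefficients, when their spaces of destabilisations are highly connected. We give a short proof. The chains on the space of destabilisations, tensored with the coefficient module, are cut into two-term complexes, each of which induces a multiple of a stabilisation map. The same induction then treats both kinds of coefficients, and needs no spectral sequence. For abelian coefficients it gives a better stable range than the original theorem.
\end{abstract}

\maketitle

Two objects $A$ and $X$ of a monoidal category $(\C,\op,0)$ determine a sequence of groups
$$G_0\lra G_1\lra G_2\lra\cdots,\qquad G_n=\Aut(A\op X^{\op n}),$$
and a functor $F$ from $\C$ to abelian groups determines $G_n$-modules $F_n=F(A\op X^{\op n})$. The main theorem of Randal-Williams and Wahl \cite[Theorem A]{RWW} reduces homological stability for the groups $H_i(G_n;F_n)$, when $F$ has finite degree, to the connectivity of certain semi-simplicial sets $W_n(A,X)_\bullet$. It also covers \emph{abelian} coefficients. For these, $F$ takes values in modules over the abelianisation $G_\infty^{ab}$ of the colimit of the $G_n$, and $F_n$ is replaced by the module $F_n^\circ$ in which the two resulting actions of $G_n$ are combined diagonally.

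In this paper we prove their theorem in the following slightly stronger form. The terms in the statement are recalled in Sections~\ref{sec:setup} and~\ref{sec:filtration}.

\begin{Th}\label{main}
Let $A$ and $X$ be objects of a pre-braided homogeneous category $\C$, such that $W_n(A,X)_\bullet$ is $(\frac{n-2}{k})$-connected for every $n\ge1$. Let $F$ be a coefficient system of degree $r$ at $N$, and suppose that either
\begin{enumerate}[(a)]
\item $k\ge 2$, $F$ takes values in abelian groups, and $M_n=F_n$; or
\item $k\ge 3$, $F$ takes values in $\Z[G_\infty^{ab}]$-modules, and $M_n=F_n^\circ$.
\end{enumerate}
Then for $n\ge N$ the stabilisation map
$$H_i(G_n;M_n)\lra H_i(G_{n+1};M_{n+1})$$
is onto for $i\le \frac nk-r$ and bijective for $i\le\frac nk-r-1$.

If moreover $N=0$, or $F$ is split, then it is onto for $i\le\frac{n-r}{k}$ and bijective for $i\le \frac{n-r}{k}-1$.
\end{Th}

Case (a) is the first half of \cite[Theorem A]{RWW}, which is stated for $n>N$. The second half asserts in case (b) surjectivity for $i\le\frac{n+2}{k}-r-1$ and bijectivity for $i\le \frac{n+2}{k}-r-2$, provided $n>2N$. It follows from the above because $\frac{n+2}{k}-1\le\frac nk$. The last sentence of the theorem contains the ranges for split systems in \cite[Theorem 4.20]{RWW}. We do not treat the sharper bijectivity ranges for constant systems, which are proved separately in \cite[Section 3]{RWW}.

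\medskip

The method is as follows. Suppose first that $N=0$, so that $F_0\subset F_1\subset\cdots\subset F_n$. Let $T$ be the augmented chain complex of $W_n(A,X)_\bullet$ tensored with $F_n$. It has no homology in low degrees. Using the submodules $F_m\subset F_n$ we filter $T$ so that every quotient is a two-term complex, whose differential induces on group homology a multiple of a stabilisation map. The bottom piece gives the map we want to understand. Every other piece gives a stabilisation map for a smaller value of $n$, and is controlled by induction. The multiples are $1$ in case (a). In case (b) they are Laurent polynomials in the class $t\in G_\infty^{ab}$ of the braiding, and $t$ acts trivially on every homology class that has been stabilised twice; this is where $k\ge3$ is needed. Finally, the five lemma reduces a general $N$ to $N=0$.

\subsection*{Earlier work}
The proof in \cite{RWW} builds on work of Quillen, Dwyer \cite{Dwy} and van der Kallen \cite{vdK}. It is a double induction which uses both an upper and a lower stabilisation map. It shows that a composite of four maps of relative homology groups is zero, and then that each of the four is injective, by means of a relative spectral sequence whose differentials are analysed in four cases. Krannich \cite{Kra} extended the framework to modules over $E_2$-algebras. He treats finite degree and abelian coefficients separately, and for the latter already obtains surjectivity for $i\le\frac nk$. Randal-Williams \cite{RW} gave a proof of stability by cell attachments, which takes as input Damiolini's theorem on arc complexes and Arnold's stability theorem for the braid groups.

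Closest to this paper are the approaches of Miller--Patzt--Petersen \cite{MPP} and Putman \cite{Put}. Both first prove a vanishing theorem for a complex built from a polynomial system, of the kind studied as the central stability complex by Putman--Sam \cite{PS} and Patzt \cite{Pat}, and then deduce stability by a second argument. Ranges like ours for $N=0$ in case (a) appear there; see for instance \cite[Theorem A]{Put} for the symmetric groups. We use two of Putman's ideas. The subcomplexes $T^j$ of Section~\ref{sec:filtration}, of which $T^0$ is the central stability complex, are modelled on the proof of his vanishing theorem. Our reduction to $N=0$ follows his deduction of Theorem A$'$ from Theorem A in \cite{Put}.

The cancellation of faces in pairs is that of Quillen's argument, and a filtration with quotients built from cones of stabilisation maps was used for constant coefficients by Hepworth \cite{Hep}. Stability with abelian coefficients goes back to Galatius--Randal-Williams \cite{GRW}, and the idea of proving along the way that the abelianisation acts trivially is suggested, for $A=0$ and constant systems, in \cite[Remark 3.8]{RWW}.

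The new step here is to cut all the quotients $T^j/T^{j-1}$ into two-term pieces and to feed these directly into the induction for stability. No vanishing theorem then has to be proved, and no links, second stabilisation map or spectral sequence appear. Apart from textbook homological algebra, everything we use is proved below.

\subsection*{Outline}
Section~\ref{sec:setup} fixes definitions and records what we need from group homology. Section~\ref{sec:filtration} constructs the filtration. Section~\ref{sec:stability} carries out the induction and deduces Theorem~\ref{main}.

\section{Homogeneous categories and coefficient systems}\label{sec:setup}

This section recalls the framework of \cite{RWW}, rewritten so that new copies of $X$ are added on the left, and proves two short lemmas.

\subsection{The groups}
Let $(\C,\op,0)$ be a strict monoidal category with $0$ initial, and let $\iota_U\colon 0\to U$ be the unique morphism. An object also stands for its identity morphism, and we abbreviate $X^{\op n}$ to $X^n$. The category is \emph{pre-braided} if its groupoid of isomorphisms has a braiding $b_{U,V}\colon U\op V\to V\op U$ with
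\begin{equation}\label{eq:prebraid}
b_{U,V}\circ(U\op\iota_V)=\iota_V\op U.
\end{equation}
It is \emph{homogeneous} if, for all $U$ and $V$, the group $\Aut(V)$ acts transitively on $\Hom(U,V)$, and $f\mapsto f\op V$ is an isomorphism from $\Aut(U)$ to the stabiliser of $\iota_U\op V$ in $\Aut(U\op V)$. We assume both properties. Conjugating by $b_{V,U}$ and using \eqref{eq:prebraid}, we see that $f\mapsto V\op f$ is likewise an isomorphism from $\Aut(U)$ to the stabiliser of $V\op\iota_U$.

Put $Z_n=X^n\op A$, and define isomorphisms $\phi_n\colon A\op X^n\to Z_n$ by $\phi_0=A$ and $\phi_{n+1}=b_{Z_n,X}\circ(\phi_n\op X)$. By naturality of the braiding and \eqref{eq:prebraid},
$$\phi_{n+1}(g\op X)\phi_{n+1}^{-1}=X\op \phi_ng\phi_n^{-1},\qquad
\phi_{n+1}\circ(A\op X^n\op\iota_X)=(\iota_X\op Z_n)\circ\phi_n$$
for $g\in\Aut(A\op X^n)$. So the $\phi_n$ carry the stabilisation maps of Theorem~\ref{main}, which are induced by $g\mapsto g\op X$ and $A\op X^n\op\iota_X$, to those induced by $g\mapsto X\op g$ and $\iota_X\op Z_n$. From now on we therefore take $G_n=\Aut(Z_n)$, and regard $G_n$ as a subgroup of $G_{n+1}$ via $g\mapsto X\op g$.

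Fix a homomorphism $\chi\colon G_\infty=\bigcup_n G_n\to\Ga$ to an abelian group. Cases (a) and (b) of Theorem~\ref{main} will be $\Ga=1$ and $\Ga=G_\infty^{ab}$. The elements
$$\beta_a=X^{a-1}\op b_{X,X}\op Z_{n-a-1}\in G_n,\qquad 1\le a<n,$$
are conjugate to each other by the braid relation, and $\beta_{n-1}$ is the image of $b_{X,X}\op A\in G_2$. Hence $t=\chi(\beta_a)\in\Ga$ depends on neither $a$ nor $n$.

\subsection{Coefficient systems}
Let $\D\subset\C$ be the full subcategory of objects isomorphic to some $Z_n$. A \emph{coefficient system} is a functor $F$ from $\D$ to $\Z[\Ga]$-modules; a functor on $\C$ gives one by restriction. We write
$$F_n=F(Z_n),\qquad \s=F(\iota_X\op Z_{n-1})\colon F_{n-1}\lra F_n.$$
The map $\s$ is $G_{n-1}$-equivariant. Let $\Si F=F(X\op-)$, and let $\ker F$ and $\coker F$ be the kernel and cokernel of the natural transformation $\eta\colon F\to\Si F$ given by $\eta_Y=F(\iota_X\op Y)$.

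\begin{Def}\label{def:degree}
For $r<0$, the system $F$ has \emph{degree $r$ at $N$} if $F_n=0$ whenever $n\ge N$. For $r\ge0$, it has degree $r$ at $N$ if $\ker F$ has degree $-1$ at $N$ and $\coker F$ has degree $r-1$ at $N-1$.
\end{Def}

The condition is the same for all $N\le0$. It agrees with \cite[Definition 4.10]{RWW}, which works in the equivalent category with objects $A\op X^n$ and transports $X\op-$ there along the isomorphisms $b_{X,A}\op X^n$. A \emph{split} system of degree $r\ge0$ in the sense of that definition is in particular one for which $\eta$ has a left inverse as a natural transformation, and we use nothing more about splitness.

\begin{lem}[{cf.\ \cite[Lemma 4.13]{RWW}}]\label{lem:shift}
If $F$ has degree $r$ at $N$, then $\Si F$ has degree $r$ at $N-1$.
\end{lem}

\begin{proof}
The transformation $\eta$ of the system $\Si F$ is $F(X\op\iota_X\op Y)$, while $\Si$ applied to the transformation $\eta$ of $F$ is $F(\iota_X\op X\op Y)$. By \eqref{eq:prebraid} the second is the first followed by the isomorphism $F(b_{X,X}\op Y)$, which is natural in $Y$. Thus $\ker\Si F=\Si\ker F$ and $\coker\Si F\cong\Si\coker F$. Now induct on $r$; the case $r<0$ holds because $(\Si F)_n=F_{n+1}$.
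\end{proof}

\subsection{Group homology}\label{sec:homology}
If $M$ is a $\Z[\Ga\times G_n]$-module, let $M^\circ$ be $M$ with the $G_n$-action $g*x=\chi(g)gx$. This is an exact functor of $M$. For a coefficient system $F$ we put
$$h_q(n;F)=H_q(G_n;F_n^\circ),$$
and $h_q(n;F)=0$ if $n<0$. These are $\Z[\Ga]$-modules, and we write $\s\colon h_*(n-1;F)\to h_*(n;F)$ also for the stabilisation map. Call a map of graded groups \emph{$i$-connected} if it is bijective in degrees $<i$ and onto in degree $i$.

We use three standard facts; see \cite[III.6, III.8 and VII.5]{Bro}. Let $H\le G_n$.

\begin{enumerate}[(1)]
\item \emph{Shapiro's lemma.} For a $\Z[\Ga\times H]$-module $M$, the map $x\mapsto 1\ot x$ induces an isomorphism $H_*(H;M^\circ)\cong H_*(G_n;(\Z G_n\ot_HM)^\circ)$. (The module on the right is identified with $\Z G_n\ot_HM^\circ$ by $g\ot x\mapsto g\ot\chi(g)^{-1}x$.)

\item \emph{Inner automorphisms.} For $c\in G_n$, the pair $g\mapsto cgc^{-1}$, $x\mapsto c*x$ induces the identity of $H_*(G_n;M^\circ)$.

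\item \emph{Homology with coefficients in a complex.} For a bounded chain complex $M$ of $\Z[\Ga\times G_n]$-modules let $\HH_*(M)=H_*(P\ot_{G_n}M^\circ)$, where $P$ is a free resolution of $\Z$ over $\Z G_n$. Short exact sequences of complexes give long exact sequences of these groups. If $H_q(M)=0$ for all $q\le i$, then $\HH_q(M)=0$ for all $q\le i$. If $M=(M_{s+1}\to M_s)$ is concentrated in degrees $s$ and $s+1$, then $\HH_q(M)=0$ for all $q\le l+s$ if and only if $H_*(G_n;M_{s+1}^\circ)\to H_*(G_n;M_s^\circ)$ is $l$-connected.
\end{enumerate}

\begin{lem}\label{lem:conj}\mbox{}
\begin{enumerate}[(i)]
\item Let $f\colon M\to M'$ be a $\Z[\Ga\times H]$-linear map to a $\Z[\Ga\times G_n]$-module, inducing $f_*\colon H_*(H;M^\circ)\to H_*(G_n;(M')^\circ)$. If $c\in G_n$ centralises $H$, then $x\mapsto cf(x)$ induces $\chi(c)^{-1}f_*$.
\item For every coefficient system $F$, the element $t$ acts as the identity on the image of $\s^2\colon h_*(n-2;F)\to h_*(n;F)$.
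\end{enumerate}
\end{lem}

\begin{proof}
Part (i) follows from fact (2), since $cf(x)=\chi(c)^{-1}\,c*f(x)$ and conjugation by $c$ is the identity on $H$. For (ii) we may assume $n\ge2$. Take $H=G_{n-2}$, $f=\s^2=F(\iota_{X^2}\op Z_{n-2})$ and $c=\beta_1$. As $0$ is initial we have $cf=f$, so $f_*=t^{-1}f_*$.
\end{proof}

\section{Filtering the chains on the space of destabilisations}\label{sec:filtration}

Throughout this section we fix $n\ge1$ and a coefficient system $F$ of degree $r\ge0$ at $0$. We filter the chains on $W_n(A,X)_\bullet$ with coefficients in $F_n$ and compute the quotients.

The semi-simplicial set $W_n(A,X)_\bullet$ has $\Hom(X^p,Z_n)$ as its set of $(p-1)$-simplices, after composing with $\phi_n$. Its face maps, which we number $d_1,\dots,d_p$, are given by precomposition:
$$d_af=f\circ(X^{a-1}\op\iota_X\op X^{p-a}).$$
Let $T$ be the complex of $\Z[\Ga\times G_n]$-modules
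$$T_p=\Z[\Hom(X^p,Z_n)]\ot F_n\quad(0\le p\le n),\qquad d=\sum_{a=1}^p(-1)^{a-1}d_a,$$
where $G_n$ acts diagonally. Thus
\begin{equation}\label{eq:homologyT}
H_q(T)=\widetilde H_{q-1}(W_n(A,X)_\bullet;F_n)\qquad\text{for }q<n,
\end{equation}
with $F_n$ regarded as a constant coefficient group.

To describe $T$ explicitly, let $e_p=X^p\op\iota_{Z_{n-p}}\colon X^p\to Z_n$. By homogeneity, $G_n$ acts transitively on $\Hom(X^p,Z_n)$, and the stabiliser of $e_p$ is $G_{n-p}$. We may therefore identify $\Z G_n\ot_{G_{n-p}}F_n$ with $T_p$ by $g\ot x\mapsto ge_p\ot gx$. For $1\le a\le p$ set
$$c_a=X^{a-1}\op b_{X^{p-a},X}\op Z_{n-p}=\beta_a\beta_{a+1}\cdots\beta_{p-1}\in G_n,$$
suppressing the dependence on $p$. This element centralises $G_{n-p}$, lies in $G_{n-a+1}$, and has $\chi(c_a)=t^{p-a}$. By \eqref{eq:prebraid},
\begin{equation}\label{eq:key}
c_a\circ(X^{p-1}\op\iota_X\op Z_{n-p})=X^{a-1}\op\iota_X\op X^{p-a}\op Z_{n-p}.
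\end{equation}
Precomposing with $X^{p-1}\op\iota_{Z_{n-p}}$ gives $c_ae_{p-1}=d_ae_p$. So under our identification
\begin{equation}\label{eq:face}
d_a(g\ot x)=gc_a\ot c_a^{-1}x.
\end{equation}

Since $\ker F=0$, the maps $\s$ are injective. We use them to write $F_0\subset\cdots\subset F_n$, so that $F_{n-w}$ is the image of $F(\iota_{X^w}\op Z_{n-w})$. For $0\le j\le n$ define submodules of $T_p$ by
$$T^j_p=\begin{cases}\Z G_n\ot_{G_{n-p}}F_{n-p+j}& \text{if }p\ge j,\\ T_p&\text{if }p\le j,\end{cases}$$
and put $T^{-1}=0$. Then $0=T^{-1}\subset T^0\subset\cdots\subset T^n=T$. The quotients will be described by the coefficient systems
$$E^0=F,\qquad E^j=\Si^{j-1}\coker F\quad(j\ge1).$$
By Lemma~\ref{lem:shift}, $E^j$ has degree $r-1$ at $0$ for every $j\ge1$.

\begin{prop}\label{prop:filtration}
Each $T^j$ is a subcomplex of $T$. The quotient $L^j=T^j/T^{j-1}$ is concentrated in degrees $j\le p\le n$, where
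$$L^j_p=\Z G_n\ot_{G_{n-p}}E^j_{n-p},\qquad d(g\ot x)=\sum_{a=1}^{p-j}(-1)^{a-1}gc_a\ot\s x,$$
and $\s\colon E^j_{n-p}\to E^j_{n-p+1}$ is the map belonging to the system $E^j$.
\end{prop}

\begin{proof}
For $j\ge1$, the functor $E^j$ is by definition the quotient of $F(X^j\op-)$ by the image of $F(\iota_X\op X^{j-1}\op-)$. So $E^j_m=F_{m+j}/F_{m+j-1}$, which gives the formula for $L^j_p$. Moreover, for every $j\ge0$ the map $\s\colon E^j_m\to E^j_{m+1}$ is induced by $F(X^j\op\iota_X\op Z_m)$.

It remains to compute the faces of an element $g\ot x\in T^j_p$. If $p\le j$ there is nothing to check, as $T^j_{p-1}=T_{p-1}$ and $L^j_{p-1}=0$. Suppose that $w=p-j\ge1$, so that $x\in F_{n-w}=F(X^j\op Z_{n-p})$.

If $a>w$, which forces $j\ge1$, then $c_a\in G_{n-w}$ and hence $c_a^{-1}x\in F_{n-w}$. By \eqref{eq:face}, the face $d_a(g\ot x)$ lies in $T^{j-1}_{p-1}$.

If $a\le w$, we precompose \eqref{eq:key} with $\iota_{X^{w-1}}\op X^j\op Z_{n-p}$ and get
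$$c_a\circ(\iota_{X^{w-1}}\op X^j\op\iota_X\op Z_{n-p})=\iota_{X^w}\op X^j\op Z_{n-p}.$$
Applying $F$ shows that $c_a^{-1}x=F(X^j\op\iota_X\op Z_{n-p})(x)\in F_{n-w+1}$. By \eqref{eq:face}, the face $d_a(g\ot x)$ lies in $T^j_{p-1}$, and its class in $L^j_{p-1}$ is $gc_a\ot\s x$.
\end{proof}

\begin{cor}\label{cor:differential}
For $j\le p\le n$ we have $H_*(G_n;(L^j_p)^\circ)\cong h_*(n-p;E^j)$. For $p>j$ the differential $L^j_p\to L^j_{p-1}$ induces the map
$$u\s\colon h_*(n-p;E^j)\lra h_*(n-p+1;E^j),\qquad u=\sum_{a=1}^{p-j}(-1)^{a-1}t^{a-p}.$$
\end{cor}

\begin{proof}
The isomorphism is Shapiro's lemma, and is induced by $x\mapsto1\ot x$. We have $d(1\ot x)=\sum_a(-1)^{a-1}c_a(1\ot\s x)$. Apply Lemma~\ref{lem:conj}\,(i) to each term, with $H=G_{n-p}$, $f(x)=1\ot\s x$ and $c=c_a$.
\end{proof}

\section{Stability with twisted and abelian coefficients}\label{sec:stability}

We now prove stability, first for $N=0$ and then in general. For the whole section we assume that $W_n(A,X)_\bullet$ is $(\frac{n-2}{k})$-connected for all $n\ge1$, that $k\ge2$, and that
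$$t=1\text{ in }\Ga\qquad\text{or}\qquad k\ge3.$$

\subsection{Systems of finite degree at 0}

\begin{thm}\label{thm:zero}
If $F$ has degree $r$ at $0$ and $n\ge ki+r+1$, then $\s\colon h_*(n-1;F)\to h_*(n;F)$ is $i$-connected.
\end{thm}

\begin{proof}
The statement is trivial if $i<0$ or $r<0$, and hence if $n\le0$. We induct on $n$, for all $F$, $r$ and $i$ at once, and may assume $i,r\ge0$.

Form the complex $T$ of Section~\ref{sec:filtration}. For $q\le i$ we have $q<n$ and $q-1\le\frac{n-2}{k}$. So $H_q(T)=0$ by \eqref{eq:homologyT} and the connectivity assumption, and therefore
\begin{equation}\label{eq:vanish}
\HH_q(T)=0\qquad\text{for }q\le i.
\end{equation}

Filter each $L^j$ by its subcomplexes of elements of degree $\le j+1$, $\le j+3$, and so on. The quotients are the two-term complexes
$$B^{j,s}=(L^j_{s+1}\lra L^j_s),\qquad s=j,\,j+2,\,j+4,\dots,\quad s\le n,$$
which we call \emph{blocks}. The table shows the first of the modules $E^j_{n-p}$, with arrows drawn only inside blocks.
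$$
\begin{array}{c|ccccccc}
 & p=0 & & p=1 & & p=2 & & p=3\\ \hline
L^0 & F_n & \leftarrow & F_{n-1} & & F_{n-2} & \leftarrow & F_{n-3}\\
L^1 & & & F_n/F_{n-1} & \leftarrow & F_{n-1}/F_{n-2} & & F_{n-2}/F_{n-3}\\
L^2 & & & & & F_n/F_{n-1} & \leftarrow & F_{n-1}/F_{n-2}
\end{array}
$$

The block $B^{0,0}$ is a subcomplex of $T$, and by Corollary~\ref{cor:differential} its differential induces the map in the theorem. By fact (3) of Section~\ref{sec:homology} we must show that $\HH_q(B^{0,0})=0$ for $q\le i$. The complex $T/B^{0,0}$ has a finite filtration whose quotients are the other blocks. In view of \eqref{eq:vanish} and the exact sequence
$$\HH_{q+1}(T/B^{0,0})\lra\HH_q(B^{0,0})\lra\HH_q(T),$$
it suffices to prove that $\HH_q(B^{j,s})=0$ for $q\le i+1$ whenever $s\ge1$.

Fix such a block, and put $E=E^j$, $m=n-s$ and $l=i+1-s$. By Corollary~\ref{cor:differential} and fact (3), what we have to prove is that
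$$u\s\colon h_*(m-1;E)\lra h_*(m;E),\qquad u=\sum_{a=1}^{s+1-j}(-1)^{a-1}t^{a-s-1},$$
is $l$-connected. (If $s=n$, the source is zero, as is $L^j_{s+1}$.) The sum defining $u$ has an odd number of terms, so $u$ acts as the identity wherever $t$ does. We have $m<n$, and the hypothesis $n\ge ki+r+1$ can be rewritten as
\begin{equation}\label{eq:range}
m\ge kl+r+(k-1)(s-1).
\end{equation}

\smallskip\noindent\emph{Case $s=1$.} Here $j=1$, so $E$ has degree $r-1$ at $0$ and $u=t^{-1}$ is a unit. By \eqref{eq:range} we have $m\ge kl+(r-1)+1$, so $\s$ is $l$-connected by induction. Hence so is $u\s$.

\smallskip\noindent\emph{Case $s\ge2$.} The system $E$ has degree $r$ or $r-1$ at $0$, and \eqref{eq:range} gives $m\ge kl+r+k-1\ge kl+r+1$. So $\s$ is again $l$-connected by induction. If $t=1$, then $u=1$ and we are done. If $k\ge3$, then also $m-1\ge kl+r+1$, so by induction $\s^2\colon h_q(m-2;E)\to h_q(m;E)$ is onto for $q\le l$. By Lemma~\ref{lem:conj}\,(ii), $t$ acts as the identity on $h_q(m;E)$ for these $q$. Thus $u\s=\s$ in degrees $\le l$, and $u\s$ is $l$-connected.
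\end{proof}

\subsection{The general case}

\begin{thm}\label{thm:general}
Let $F$ have degree $r$ at $N$. Then $\s\colon h_*(n;F)\to h_*(n+1;F)$ is $i$-connected if
\begin{enumerate}[(i)]
\item $n\ge\max(N,k(i+r))$; or if
\item $n\ge\max(N,ki+r)$ and $F$ is split.
\end{enumerate}
\end{thm}

\begin{proof}
If $r<0$ then both groups vanish, so assume $r\ge0$. If $N\le0$ then both parts follow from Theorem~\ref{thm:zero}, so assume $N\ge1$.

We prove (i) by induction on $N$, for all $F$, $r$ and $i$ at once. For $m=n$ and $m=n+1$ we have $m\ge N$, so the sequence
$$0\lra F_m^\circ\lra(\Si F)_m^\circ\lra(\coker F)_m^\circ\lra0$$
is exact. These two sequences are compatible with $\s$, because their maps are natural transformations. Hence $\s$ gives a map between the two long exact sequences
\begin{multline*}
h_{q+1}(m;\Si F)\lra h_{q+1}(m;\coker F)\lra h_q(m;F)\\
\lra h_q(m;\Si F)\lra h_q(m;\coker F).
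\end{multline*}
The system $\Si F$ has degree $r$ at $N-1$ by Lemma~\ref{lem:shift}, and $\coker F$ has degree $r-1$ at $N-1$. By induction, $\s$ is $i$-connected for $\Si F$ and $(i+1)$-connected for $\coker F$. The two halves of the five lemma now show that $\s$ for $F$ is onto in degrees $q\le i$ and injective in degrees $q<i$.

For (ii), $F$ is a retract of $\Si F$. Applying powers of $\Si$ to this retraction shows that $F$ is a retract of $\Si^NF$, which has degree $r$ at $0$ by Lemma~\ref{lem:shift}. A retract of an $i$-connected map is $i$-connected, so Theorem~\ref{thm:zero} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
In case (a) take $\Ga=1$, so that $t=1$ and $F_n^\circ=F_n$. In case (b) take $\chi$ to be the abelianisation map. The assumptions of this section hold in both cases. A map is onto in degree $i$ if it is $i$-connected, and bijective in degree $i$ if it is $(i+1)$-connected. So the first assertion is Theorem~\ref{thm:general}\,(i), and the second follows from Theorems~\ref{thm:zero} and~\ref{thm:general}\,(ii).
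\end{proof}

\begin{rem}
Homogeneity was used only to see that $G_{n-p}$ embeds in $G_n$ and that $\Hom(X^p,Z_n)\cong G_n/G_{n-p}$ for $p\le n$. The proof therefore applies unchanged to pre-braided categories that are locally homogeneous at $(A,X)$ in the sense of \cite[Definition 1.2]{RWW}, and gives all four parts of \cite[Theorem 4.20]{RWW}.
\end{rem}

\begin{thebibliography}{99}

\bibitem{Bro} K.~S. Brown, \emph{Cohomology of groups}, Graduate Texts in Mathematics 87, Springer, 1982.

\bibitem{Dwy} W.~G. Dwyer, \emph{Twisted homological stability for general linear groups}, Ann. of Math. (2) 111 (1980), 239--251.

\bibitem{GRW} S. Galatius and O. Randal-Williams, \emph{Homological stability for moduli spaces of high dimensional manifolds.~I}, J. Amer. Math. Soc. 31 (2018), 215--264.

\bibitem{Hep} R. Hepworth, \emph{On the edge of the stable range}, arXiv:1608.08834.

\bibitem{vdK} W. van der Kallen, \emph{Homology stability for linear groups}, Invent. Math. 60 (1980), 269--295.

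\bibitem{Kra} M. Krannich, \emph{Homological stability of topological moduli spaces}, Geom. Topol. 23 (2019), 2397--2474.

\bibitem{MPP} J. Miller, P. Patzt and D. Petersen, \emph{Representation stability, secondary stability, and polynomial functors}, arXiv:1910.05574.

\bibitem{Pat} P. Patzt, \emph{Central stability homology}, arXiv:1704.04128.

\bibitem{Put} A. Putman, \emph{A new approach to twisted homological stability, with applications to congruence subgroups}, arXiv:2109.14015.

\bibitem{PS} A. Putman and S.~V. Sam, \emph{Representation stability and finite linear groups}, Duke Math. J. 166 (2017), 2521--2598.

\bibitem{RW} O. Randal-Williams, \emph{Classical homological stability from the point of view of cells}, arXiv:2207.05026.

\bibitem{RWW} O. Randal-Williams and N. Wahl, \emph{Homological stability for automorphism groups}, Adv. Math. 318 (2017), 534--626; arXiv:1409.3541.

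\end{thebibliography}

\end{document}
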